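\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\cyc}{\mathrm{cyc}}

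\begin{document}

\title{A Short Proof of the Functional Equation for $p$-adic Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional equation of B\"uy\"ukboduk and Lei for the three-variable $p$-adic $L$-function of a Coleman family and a CM Hida family. The newforms underlying the crystalline members of the CM family have real Fourier coefficients. As a result, the complex root number is constant on a Zariski-dense set and does not have to be interpolated. We obtain the multiplier in closed form, which corrects a constant in the original statement. We also remove a ramification hypothesis from the application to doubly signed anticyclotomic $p$-adic $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

Loeffler and Zerbes \cite{LZ} attached a three-variable $p$-adic $L$-function to a pair of Coleman families. When the second family has complex multiplication by an imaginary quadratic field $K$, B\"uy\"ukboduk and Lei \cite[Theorem~3.4]{BL} established a functional equation for it, and deduced that its anticyclotomic restriction is zero in the indefinite case. They compare the two sides at points where the cyclotomic variable is ramified at $p$. This calls for Loeffler's non-crystalline interpolation theorem \cite{Loe}, the Atkin--Li formula for the pseudo-eigenvalue of a twist, and the Gauss sum formula for the pseudo-eigenvalue of a theta-series. The resulting root numbers must then be shown to vary analytically.

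The purpose of this note is to prove the functional equation (Theorem~\ref{thm:main}), under the same hypotheses and on the whole parameter space, without any of these steps. In suitable coordinates, the involution in the functional equation fixes both modular forms and only reflects the cyclotomic variable. At crystalline points the theta-series is real and has odd weight, so the square of its pseudo-eigenvalue is $-1$, and the root number is always the same sign. We quote two facts about Rankin--Selberg $L$-functions. One is Li's complex functional equation \cite{Li}, which is also used in \cite{BL}. The other is the crystalline interpolation formula that comes with the construction of \cite{LZ}.

The factor that records the dependence on the weight $\kappa$ turns out to be $\langle N_fN_\chi\rangle^{\kappa-k}$, where $N_f$ and $N_\chi$ are the two tame levels. In \cite{BL} it is printed as $\langle N_f^2N_\chi\rangle^{\kappa-k}$. Remark~\ref{rem:constant} shows that this correction is forced, and that the printed formula holds exactly once the $p$-adic $L$-function is multiplied by a group-like unit. The anticyclotomic application is unaffected (Corollary~\ref{cor:ac}). In Theorem~\ref{thm:signed} we deduce the vanishing of two signed anticyclotomic $p$-adic $L$-functions, which \cite[Theorem~4.1]{BL} obtains when the coefficient field has odd ramification index.

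Several of the ideas we use are well known. Transporting a complex functional equation through crystalline points, where the Euler factor at $p$ is symmetric, is a standard method; Hao and Loeffler \cite{HL} use it when the first family is ordinary. Related functional equations are due to Perrin-Riou \cite{PR} for an ordinary form of weight two over $K$, to Dasgupta \cite{Das} and Chen--Hsieh \cite{CH} for Hida families, and to Benois--Horte \cite{BH} for Coleman families with primitive nebentypes. The general results of \cite{CH} and \cite{HL} require the $p$-adic interpolation of local $\varepsilon$-factors and $\gamma$-factors respectively. The sign in Corollary~\ref{cor:sign} is classical; compare \cite[Chapter~IV]{GZ}. Our contribution is the observation that this self-dual case already implies the full three-variable theorem.

\section{Set up}

Let $p\geq5$ be a prime and let $K$ be an imaginary quadratic field of discriminant $-D_K$, with quadratic character $\epsilon_K$ and complex conjugation $c$. We assume that $p=\p\p^c$ splits in $K$ and does not divide the class number $h_K$. Algebraic numbers are viewed in $\CC$ and in $\CC_p$ through fixed embeddings, the second of which induces $\p$. For a character $\Xi$ on ideals of $K$, put $\Xi^D(\fa)=\Xi(\fa^c)^{-1}$. We write $\Nm$ for the ideal norm.

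Let $\chi$ be a ray class character of conductor $\ff$ prime to $p$, with $\chi^D=\chi$ and $\chi(\p)\ne\chi(\p^c)$. Let $f\in S_k(\Gamma_0(N_f))$ be a newform of even weight $k\ge2$. Put
\[
N_\chi=D_K\Nm\ff,\qquad N=N_fN_\chi,
\]
and assume that $(N_f,pN_\chi)=1$. We suppose that the Hecke polynomial of $f$ at $p$ has distinct roots, and write $f^\alpha$ for the $p$-stabilization at one of them, $\alpha$. All of these hypotheses are in force in \cite[\S3]{BL}. The root number of $L(f/K\otimes\chi,s)$ is denoted by $\epsilon(f/K)$.

\subsection{$p$-adic Hecke characters of $K$}

Let $\sW$ be the rigid space of continuous characters $x\mapsto x^s$ of $\Zp^\times$. We write its group law additively and regard $\ZZ$ as a subgroup. It is a union of $p-1$ open discs. The disc $\sW_0$ containing $0$ consists of the characters that factor through the projection $x\mapsto\langle x\rangle$ onto $1+p\Zp$. Multiplication by $2$ is an automorphism of $\sW_0$.

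There is a unique homomorphism $\psi$ from the fractional ideals prime to $\p$ to $1+p\Zp$ such that $\psi(x\cO_K)=\langle x\rangle$, where $x$ is viewed in $K_\p=\QQ_p$. Indeed, $\langle\cdot\rangle$ kills the finite group $\cO_K^\times$, and the $h_K$-th power map is bijective on $1+p\Zp$. For $\fa$ prime to $p$ we have $\psi(\fa)\psi(\fa^c)=\langle\Nm\fa\rangle$, because this holds for principal ideals.

By class field theory, $(\psi,\Nm)$ identifies the group $\Omega_\p\times\Omega_\cyc^\circ$ of \cite{BL} with
\[
\widetilde\Omega=(1+p\Zp)\times\Zp^\times=\Omega\times\mu_{p-1},
\]
where $\Omega=(1+p\Zp)^2$ is the Galois group of the $\Zp^2$-extension of $K$. We write $[\fa]\in\widetilde\Omega$ for the class of an ideal prime to $p$. Every continuous character of $\widetilde\Omega$ is uniquely of the form
\[
\Psi_{u,b}=\psi^u\Nm^{-b},\qquad (u,b)\in\sW_0\times\sW.
\]
(In the notation of \cite{BL}, $\rho(\Psi)=\psi^u$, and the finite-order character $\mu_\Psi$ has been absorbed into $b$.) The identity $\psi(\fa)\psi(\fa^c)=\langle\Nm\fa\rangle$ and the definition of $\psi$ give
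\begin{equation}\label{eq:dual}
\Psi_{u,b}^D=\Psi_{u,u-b},\qquad \Psi_{u,b}(n\cO_K)=n^{u-2b}\quad(n\geq1,\ p\nmid n).
\end{equation}

\subsection{Theta-series}

Let $u\ge0$ be an integer divisible by $p-1$. Then $\psi^u(x\cO_K)=x^u$, so $\psi^u$ extends to an unramified algebraic Hecke character, and $\xi_u=\chi\psi^u$ has conductor $\ff$. By the theorem of Hecke and Shimura \cite[Theorem~4.8.2]{Miy}, the series
\[
g_u=\sum_{(\fa,\ff)=1}\xi_u(\fa)q^{\Nm\fa}
\]
is a newform of weight $u+1$, level $N_\chi$ and nebentype $\epsilon_K\eta$, where $\eta(n)=\chi(n\cO_K)$. It is cuspidal even when $u=0$, since $\chi(\p)\neq\chi(\p^c)$.

\begin{lemma}\label{lem:real}
The form $g_u$ has nebentype $\epsilon_K$ and real Fourier coefficients.
\end{lemma}

\begin{proof}
As $\chi^D=\chi$, the character $\eta$ of $(\ZZ/N_\chi\ZZ)^\times$ is trivial on split primes, hence on $\ker\epsilon_K$ by Dirichlet's theorem. It is also trivial on $-1\notin\ker\epsilon_K$, so $\eta=1$. Next,
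\[
\xi_u(\fa)\xi_u(\fa^c)=(\Nm\fa)^u=|\xi_u(\fa)|^2,
\]
where the second equality can be checked on the principal ideal $\fa^{h_K}$. Thus $\overline{\xi_u(\fa)}=\xi_u(\fa^c)$. Since $\ff^c=\ff$, complex conjugation permutes the terms of each Fourier coefficient.
\end{proof}

\subsection{The complex functional equation}

Let $h$ and $g$ be cuspidal newforms of weights $\kappa>\ell\geq1$ and coprime levels $M_1$ and $M_2$. Suppose that $h$ has trivial nebentype and that $g$ has nebentype $\theta$. Put
\begin{align*}
L(h,g,s)&=L_{(M_1M_2)}(\theta,2s+2-\kappa-\ell)\sum_{n\ge1}a_n(h)a_n(g)n^{-s},\\
\Lambda(h,g,s)&=(2\pi)^{-2s}\,\Gamma(s)\,\Gamma(s-\ell+1)\,L(h,g,s),
\end{align*}
where the subscript removes the Euler factors at the primes dividing $M_1M_2$. Let $\bar g$ be the form with conjugate coefficients. The pseudo-eigenvalue $\lambda(g)$ is defined by
\[
g|W=\lambda(g)\bar g,\qquad (g|W)(z)=(\sqrt{M_2}\,z)^{-\ell}\,g\bigl(-1/(M_2z)\bigr).
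\]
The following is a case of \cite[Theorem~2.2]{Li}; see \cite[\S4]{KMV} for this form of the constant.

\begin{theorem}[Li]\label{thm:Li}
The function $\Lambda(h,g,s)$ is entire, and
\[
\Lambda(h,g,s)=\theta(M_1)\,\lambda(g)^2\,(M_1M_2)^{\kappa+\ell-1-2s}\,\Lambda(h,\bar g,\kappa+\ell-1-s).
\]
\end{theorem}

\begin{corollary}\label{cor:sign}
For every $u\in(p-1)\ZZ_{\ge0}$ and every newform $h\in S_\kappa(\Gamma_0(N_f))$ with $\kappa>u+1$,
\[
\Lambda(h,g_u,s)=\epsilon(f/K)\,N^{\kappa+u-2s}\,\Lambda(h,g_u,\kappa+u-s).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:real} we have $\bar g_u=g_u$. Since $W^2=(-1)^{u+1}=-1$, it follows that $\lambda(g_u)^2=-1$. The root number in Theorem~\ref{thm:Li} is therefore $-\epsilon_K(N_f)$, whatever $h$ and $u$ are. For $h=f$ and $u=0$ it is $\epsilon(f/K)$ by definition.
\end{proof}

\section{The functional equation in three variables}

Let $\f$ be a Coleman family with $\f(k)=f^\alpha$, new of tame level $N_f$ and with trivial tame nebentype, over a connected affinoid neighbourhood $\sX\subset k+\sW_0$ of $k$. Let $\sigma$ be an upper bound for its slopes, and put
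\[
X=\{\kappa\in\sX\cap\ZZ:\ \kappa\equiv k \bmod 2(p-1),\ \ \kappa>2\sigma+2\}.
\]
This set is infinite, as it contains $k+2(p-1)p^n$ for all large $n$. For $\kappa\in X$, the form $\f(\kappa)$ is classical because its slope is less than $\kappa-1$ \cite{Col}, and it is old at $p$ because its slope is not $\kappa/2-1$. So it is a $p$-stabilization of a newform $f_\kappa\in S_\kappa(\Gamma_0(N_f))$. The map $\kappa\mapsto\kappa/2$ on $X$ extends to an analytic map $\sX\to\sW$, namely $k/2+(\kappa-k)/2$, where the second half is taken in $\sW_0$.

The CM Hida family is
\[
\g(u)=\sum_{(\fa,\ff\p)=1}\chi(\fa)\psi(\fa)^uq^{\Nm\fa},\qquad u\in\sW_0 .
\]
For $u\in(p-1)\ZZ_{>0}$, the form $\g(u)$ is the ordinary $p$-stabilization of $g_u$.

For each affinoid $\sY\subset\sW_0$, let $L_p^{\rm geom}(\f,\g|_\sY)$ be the geometric $p$-adic $L$-function on $\sX\times\sY\times\sW$, normalized as in \cite[Theorem~6.1]{Loe}. It has no poles, because the product $\epsilon_K$ of the tame nebentypes is non-trivial (loc.\ cit.). Its construction is compatible with enlarging $\sY$, so these functions are the restrictions of a single analytic function $L_p(\kappa,u,s)$ on $\sX\times\sW_0\times\sW$. We use only the following property of it.

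\begin{theorem}[Loeffler--Zerbes]\label{thm:LZ}
Let $\kappa\in X$ and $u\in(p-1)\ZZ_{>0}$. Let $\alpha_1,\beta_1$ and $\alpha_2,\beta_2$ be the roots of the Hecke polynomials of $f_\kappa$ and $g_u$ at $p$, with $\alpha_1=a_p(\f(\kappa))$. There is a constant $C_{\kappa,u}\in\CC^\times$ such that, for all integers $j$ with $u<j<\kappa$ and $j\geq\kappa/2$, we have the equality of algebraic numbers
\[
L_p(\kappa,u,j)=C_{\kappa,u}\,\cE(j)\,\Lambda(f_\kappa,g_u,j),
\]
where
\[
\cE(j)=\Bigl(1-\frac{p^{j-1}}{\alpha_1\alpha_2}\Bigr)\Bigl(1-\frac{p^{j-1}}{\alpha_1\beta_2}\Bigr)\Bigl(1-\frac{\beta_1\alpha_2}{p^j}\Bigr)\Bigl(1-\frac{\beta_1\beta_2}{p^j}\Bigr).
\]
\end{theorem}

This comes from \cite[\S9.3]{LZ}. In \cite{Loe} it is the defining property $(\dagger)$ in Theorem~6.1, made explicit by Proposition~4.1 and the untwisted case of Proposition~2.10. The constant is
\[
C_{\kappa,u}=\frac{i^{\kappa-u-1}\,2^{u+1-\kappa}\,\pi^u}{(1-\beta_1/\alpha_1)\bigl(1-\beta_1/(p\alpha_1)\bigr)\langle f_\kappa,f_\kappa\rangle_{N_f}}.
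\]
The main theorem of \cite{Loe} extends the formula to the remaining critical points, which we shall not need.

Following \cite{BL}, we also regard $L_p$ as a function of a weight and a character of $\widetilde\Omega$, by setting
\[
L_p(\f(\kappa),\Psi_{u,b})=L_p(\kappa,u,b+k/2).
\]
The twist denoted by $|\cdot|^{k-\kappa}$ in \cite[Theorem~3.4]{BL} raises the cyclotomic variable by $\kappa-k$ (see Remark~3.5 there), so in our notation it is $\Nm^{k-\kappa}$.

\begin{theorem}\label{thm:main}
Let $\sG_f=\epsilon(f/K)\,[N\cO_K]\in\Zp[[\widetilde\Omega]]^\times$. For every $\kappa\in\sX$ and every continuous character $\Psi$ of $\widetilde\Omega$,
\begin{equation}\label{eq:main}
L_p(\f(\kappa),\Psi)=\sG_f(\Psi)\cdot\langle N_fN_\chi\rangle^{\kappa-k}\cdot L_p(\f(\kappa),\Psi^D\Nm^{k-\kappa}).
\end{equation}
If $\Psi$ is anticyclotomic, that is, if $\Psi^D=\Psi$, then $\sG_f(\Psi)=\epsilon(f/K)$.
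\end{theorem}

\begin{proof}
Write $\Psi=\Psi_{u,b}$ and $s=b+k/2$. By \eqref{eq:dual} we have $\sG_f(\Psi)=\epsilon(f/K)N^{u-2b}$, and $\Psi^D=\Psi$ means that $u=2b$. This proves the last assertion. We also have $\Psi^D\Nm^{k-\kappa}=\Psi_{u,\,u-b+\kappa-k}$, and $\langle N\rangle^{\kappa-k}=N^{\kappa-k}$ because $\kappa-k\in\sW_0$. So \eqref{eq:main} is the identity
\begin{equation}\label{eq:reflection}
L_p(\kappa,u,s)=\epsilon(f/K)\,N^{\kappa+u-2s}\,L_p(\kappa,u,\kappa+u-s).
\end{equation}
Let $F(\kappa,u,t)$ be the difference of its two sides at $s=\kappa/2+t$. This is an analytic function on $\sX\times\sW_0\times\sW$, and we must show that it is zero.

First take integers $t,u,\kappa$ with
\begin{equation}\label{eq:points}
t\ge0,\qquad u\in(p-1)\ZZ,\ \ u>t,\qquad \kappa\in X,\ \ \kappa>2u.
\end{equation}
Both $j=\kappa/2+t$ and $j'=\kappa+u-j$ lie in $[\kappa/2,\kappa/2+u]$, so Theorem~\ref{thm:LZ} applies to both. Since $\alpha_1\beta_1=p^{\kappa-1}$ and $\alpha_2\beta_2=\epsilon_K(p)p^u=p^u$, we have
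\[
\cE(j)=\Bigl(1-\frac{\beta_1\beta_2}{p^{j'}}\Bigr)\Bigl(1-\frac{\beta_1\alpha_2}{p^{j'}}\Bigr)\Bigl(1-\frac{\beta_1\alpha_2}{p^j}\Bigr)\Bigl(1-\frac{\beta_1\beta_2}{p^j}\Bigr)=\cE(j').
\]
Multiplying the identity of Corollary~\ref{cor:sign}, for $h=f_\kappa$ and $s=j$, by $C_{\kappa,u}\cE(j)$ therefore gives $F(\kappa,u,t)=0$.

An analytic function on $\sX$, or on a component of $\sW$, that vanishes at infinitely many integers is zero, because these integers lie in a smooth connected affinoid curve. We apply this to one variable at a time. For fixed $t$ and $u$ as in \eqref{eq:points}, infinitely many $\kappa$ are allowed, so $F(\kappa,u,t)=0$ for all $\kappa\in\sX$. For fixed $t\geq0$ and $\kappa\in\sX$, infinitely many $u$ are allowed, so $F(\kappa,u,t)=0$ for all $u\in\sW_0$. Finally, each component of $\sW$ contains infinitely many integers $t\ge0$. Hence $F=0$.
\end{proof}

\begin{remark}\label{rem:constant}
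We compare Theorem~\ref{thm:main} with the wording of \cite[Theorem~3.4]{BL}, in which $\sG_f$ is an Iwasawa function on $\Omega$ and the weight factor is $\langle N_f^2N_\chi\rangle^{\kappa-k}$. Our $\sG_f$ becomes an element of $\Zp[[\Omega]]$ as soon as the restriction of $\Psi$ to $\mu_{p-1}$ is fixed. The weight factor depends on the normalization, as follows.

(i) \emph{The printed formula holds for a unit multiple of $L_p$.} Let $M\geq1$ be an integer prime to $p$, and put
\[
L_{p,M}(\f(\kappa),\Psi_{u,b})=(N/\langle M\rangle)^{b}\,L_p(\f(\kappa),\Psi_{u,b}).
\]
This is the product of $L_p$ and a group-like element. With $b'=u-b+\kappa-k$, the multiplier in \eqref{eq:main} is $\epsilon(f/K)N^{b'-b}$, so the multiplier for $L_{p,M}$ is $\epsilon(f/K)\langle M\rangle^{b'-b}$. In other words,
\[
L_{p,M}(\f(\kappa),\Psi)=\sG_{f,M}(\Psi)\cdot\langle M\rangle^{\kappa-k}\cdot L_{p,M}(\f(\kappa),\Psi^D\Nm^{k-\kappa})
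\]
for all $\kappa$ and $\Psi$, where $\sG_{f,M}\in\Zp[[\Omega]]$ is $\epsilon(f/K)$ times the $\Omega$-component of $[M\cO_K]$. Again $\sG_{f,M}(\Psi)=\epsilon(f/K)$ for anticyclotomic $\Psi$. The choice $M=N_f^2N_\chi$ gives the formula of \cite{BL} exactly.

(ii) \emph{For $L_p$ itself, only $M=N_fN_\chi$ is possible.} Take $u=p-1$, a weight $\kappa\in X$ with $\kappa>u+3$, and $j=\kappa-1$. By Deligne's theorem, the Euler product of $L(f_\kappa,g_u,s)$ converges absolutely at $j$, and $|\beta_1\alpha_2|=|\beta_1\beta_2|=p^{(\kappa+u-1)/2}$. This is not an integral power of $p$, so $\cE(j)\ne0$, and hence $L_p(\kappa,u,j)\neq0$. We can therefore fix a character $\Psi$ such that $L_p(\f(\kappa),\Psi)\ne0$ for all but finitely many $\kappa\in\sX$. Suppose that \eqref{eq:main} also holds with a multiplier $G(\Psi)\langle M\rangle^{\kappa-k}$, for some function $G$ and some integer $M\ge1$ prime to $p$. Then $(M/N)^{\kappa-k}$ takes the same value for all large $\kappa\in X$, so $M=N$.

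The extra $N_f$ in \cite{BL} enters when the square of the pseudo-eigenvalue of $f_\kappa$ is taken to be $\langle N_f\rangle^\kappa$. In the normalization of Li's formula, this square is $1$.
\end{remark}

The restriction of $L_p(f^\alpha,\cdot)$ to the characters of $\Omega$ is the two-variable function $\fL_{\alpha,\alpha}$ of \cite[\S3.4]{BL2}. For a function $H$ on these characters, put $H^\tau(\Psi)=H(\Psi^D)$, and let $H^\ac$ be the restriction of $H$ to the anticyclotomic ones. Setting $\kappa=k$ in Theorem~\ref{thm:main} recovers \cite[Theorem~3.7 and Corollary~3.8]{BL}.

\begin{corollary}\label{cor:ac}
We have $\fL_{\alpha,\alpha}=\sG_f\cdot\fL_{\alpha,\alpha}^\tau$. In particular, $\fL_{\alpha,\alpha}^\ac$ is zero when $\epsilon(f/K)=-1$. \qed
\end{corollary}

\section{Doubly signed $p$-adic $L$-functions on the anticyclotomic line}

Suppose now that $a_p(f)=0$. Write $\Omega=\Omega_\p\times\Omega_{\p^c}$, where $\Omega_\q$ is the Galois group of the $\Zp$-extension of $K$ unramified outside $\q$. Choose topological generators $\gamma_\p$ and $\gamma_{\p^c}$ of the two factors that are exchanged by $c$. By \cite[\S3.4, (22)]{BL2}, as recalled in \cite[\S4]{BL}, the doubly signed $p$-adic $L$-functions $\fL_{\pm,\pm}$ are power series in $\gamma_\p-1$ and $\gamma_{\p^c}-1$ with bounded coefficients in a finite extension of $\QQ_p$, and they satisfy
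\begin{equation}\label{eq:signed}
4\alpha^2\fL_{\alpha,\alpha}=\ell_\p^+\ell_{\p^c}^+\fL_{+,+}-\alpha\,\ell_\p^-\ell_{\p^c}^+\fL_{-,+}-\alpha\,\ell_\p^+\ell_{\p^c}^-\fL_{+,-}+\alpha^2\ell_\p^-\ell_{\p^c}^-\fL_{-,-}.
\end{equation}
Here $\ell_\q^\pm$ is a unit multiple of the twisted half-logarithm of Pollack \cite{Pol},
\[
\prod_{|i|<k/2}\ \frac1p\prod_{\substack{m\ge1\\(-1)^m=\pm1}}\frac{\Phi_{p^m}(v^{-i}\gamma_\q)}{p},
\]
where $v$ is a topological generator of $1+p\Zp$ and $\Phi_{p^m}$ is the $p^m$-th cyclotomic polynomial. Thus, if $\Psi(\gamma_\q)$ has order $p^m>1$, then $\ell^\pm_\q(\Psi)=0$ if and only if $(-1)^m=\pm1$.

\begin{theorem}\label{thm:signed}
If $a_p(f)=0$ and $\epsilon(f/K)=-1$, then $\fL_{+,+}^\ac=\fL_{-,-}^\ac=0$.
\end{theorem}

\begin{proof}
Let $\Psi$ be an anticyclotomic character of order $p^m>1$. Then $\Psi(\gamma_\p)$ and $\Psi(\gamma_{\p^c})=\Psi(\gamma_\p)^{-1}$ both have order $p^m$. Evaluate \eqref{eq:signed} at $\Psi$. The left side is zero by Corollary~\ref{cor:ac}. If $m$ is odd, the last three terms on the right vanish while $\ell_\p^+\ell_{\p^c}^+$ does not, so $\fL_{+,+}(\Psi)=0$. If $m$ is even, the first three terms vanish and we get $\fL_{-,-}(\Psi)=0$ in the same way. So $\fL_{+,+}^\ac$ and $\fL_{-,-}^\ac$ are bounded power series in one variable with infinitely many zeros in the open unit disc. By Weierstrass preparation, both are zero.
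\end{proof}

\begin{remark}
Evaluation at such characters is also the last step in the proof of \cite[Theorem~4.1]{BL}, which adapts an argument of Castella and Wan \cite{CW}. Applying it directly to \eqref{eq:signed} avoids both the functional equation of the half-logarithms and the hypothesis on the ramification index.
\end{remark}

\end{document}
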